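\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\M}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cI}{{\cal I}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ov}{\overline}
\newcommand{\IP}{{\mathbb P}}

\title{The Exact MSSM Spectrum from the $SO(32)$ Heterotic String\\ on a Simply Connected Calabi-Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a supersymmetric compactification of the $SO(32)$ heterotic string on a smooth, simply connected Calabi-Yau threefold, with gauge group $SU(3)\times SU(2)\times U(1)_Y\times SO(16)$. Its charged massless matter consists of three families and one Higgs pair. There are no exotics, chiral or vector-like, and the $SO(16)$ is a pure super Yang-Mills factor. The background is made of four line bundles, a stable rank two bundle and two five-branes which carry only neutral fields. We compute all cohomology groups that count charged matter, prove stability, and solve the tadpole and the one-loop corrected supersymmetry conditions. The tree-level gauge couplings unify with $\sin^2\theta_W=3/8$, and the up, down and charged lepton Yukawa matrices are all non-zero.
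\end{abstract}

\section{Introduction and summary}

Bundles with unitary structure group can break a ten-dimensional heterotic gauge group directly to that of the Standard Model, with no need for a non-trivial fundamental group. The rules for such compactifications were worked out by Blumenhagen, Honecker and Weigand \cite{BHW1,BHW2,BHW3} and are summarised in \cite{W}. The $SO(32)$ example of \cite{BHW3,W} has three net families. It also has chiral exotics, many states that are vector-like under the Standard Model, an enlarged visible gauge group, and a five-brane group of rank $74$ with chiral bifundamental matter. We show here that all of these can be avoided.

Several later constructions have come closer to the MSSM. Its exact charged spectrum has been obtained from the $E_8\times E_8$ string on manifolds with $\pi_1\neq0$, where Wilson lines break an intermediate GUT group \cite{BD,BHOP,AGLP,BCDD}. Current work on fermion masses still uses this setting \cite{CRT}. On simply connected manifolds, the $E_8\times E_8$ models of \cite{BMW,BMRW} share the hypercharge between the two $E_8$ factors. The flipped $SU(5)$ model of \cite{BMRW} has no vector-like families, but it has additional Higgs pairs and its tree-level couplings do not unify. For direct flux breaking inside one $E_8$, the no-go theorem of \cite{ACLL} excludes the Standard Model spectrum whenever the hypercharge has exactly its GUT normalisation.

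For the $SO(32)$ string, line bundle models with Wilson lines were found in \cite{GLR,O}. On the open string side, the search of \cite{DHS} among Gepner orientifolds realises the chiral spectrum of the MSSM while admitting non-chiral exotics. The closest precursor of our model is due to Otsuka and Takemoto \cite{OT}. Using line bundles on a simply connected threefold they obtained the Standard Model gauge group with three families and no chiral exotics. Their example has $39$ Higgs pairs, and the remaining vector-like matter is not determined. We know of no earlier smooth Calabi-Yau compactification of either heterotic string that has $\pi_1=0$ and exactly the MSSM charged spectrum.

Our result is the following. Let $\M$ be a general anticanonical hypersurface in $dP_3\times dP_4$. It is smooth and simply connected. On $\M$ we give an $SO(32)$ bundle and two five-branes with these properties.
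\begin{enumerate}
\item[(i)] All anomaly, tadpole and supersymmetry conditions of \cite{W}, including the one-loop terms, hold at arbitrarily large volume and weak coupling.
\item[(ii)] Up to finite groups, the massless gauge group is $SU(3)\times SU(2)\times U(1)_Y\times SO(16)$.
\item[(iii)] The massless chiral multiplets charged under this group, including those of the five-brane sector, are exactly
\[
3\times(Q,u^c,d^c,L,e^c)+H_u+H_d .
\]
Among the singlets there are exactly three right-handed neutrinos.
\item[(iv)] At tree level $g_3^2=g_2^2=\frac53g_Y^2$, and the up, down, charged lepton and Dirac neutrino Yukawa matrices have ranks $2,1,2,1$. Baryon and lepton number are conserved in perturbation theory.
\end{enumerate}
As in the Calabi-Yau constructions just cited, a vacuum means a solution of the conditions in (i), and the spectrum is that of the zero modes. We do not address moduli stabilisation, supersymmetry breaking or non-perturbative superpotentials.

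The embedding of the hypercharge is the one familiar from intersecting branes \cite{IMR,CIM}, and is also used in \cite{BHW3,OT}. The decoupling of an orthogonal gauge factor appears, at the level of indices, in \cite{BHW3,OT}. The rank two bundle comes from the Hartshorne-Serre construction, which was applied to heterotic model building in \cite{BHOP}. What is new is a choice of geometry, bundles and curves for which every unwanted cohomology group vanishes. Section~\ref{sec:spec} defines the bundles and computes their spectrum, section~\ref{sec:tad} treats the five-branes and the abelian factors, section~\ref{sec:stab} proves stability, and section~\ref{sec:yuk} determines the couplings.

\section{The embedding and its complete charged spectrum}\label{sec:spec}

Take four line bundles $A_1,A_2,R_1,R_2$ and a rank two bundle $V$ with trivial determinant. We let the vector representation of $SO(32)$ correspond to $W\oplus W^*$, where
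\begin{equation}\label{W}
W=A_1^{\oplus3}\oplus A_2\oplus V\oplus R_1\oplus R_2\oplus\cO^{\oplus8}.
\end{equation}
Since $V\cong V^*$, the structure group of $V\oplus V^*$ is one of the two $SU(2)$ factors of an $SO(4)$. The other factor is unbroken and will be the weak gauge group. The commutant of the structure group is thus $U(3)\times SU(2)\times U(1)^3\times SO(16)$. Denoting each abelian charge by its line bundle, we set
\begin{equation}\label{Y}
Q_Y=\tfrac16\,Q_{A_1}-\tfrac12\,Q_{A_2}+\tfrac12\,(Q_{R_1}-Q_{R_2}).
\end{equation}
The adjoint bundle $\bigwedge^2(W\oplus W^*)$ consists of the bundles $U$ in Table~\ref{tab}, their conjugates, the gauge singlet ${\rm Sym}^2V$, and trivial bundles for the adjoint of the commutant. Tensor product signs are omitted. A bundle $U$ contributes $h^1(U)$ chiral multiplets in the listed representation and $h^2(U)=h^1(U^*)$ in the conjugate one. There is no adjoint matter because $H^1(\M,\cO)=0$. The rest of this section derives the last column of the table. We call a sheaf \emph{acyclic} if all its cohomology groups vanish.

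\begin{table}[htb]
\renewcommand{\arraystretch}{1.2}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
field & $SU(3)\times SU(2)\times U(1)_Y$ & bundle $U$ & $(h^1,h^2)$\\
\hline\hline
$Q$ & $({\bf3},{\bf2})_{1/6}$ & $VA_1$ & $(3,0)$\\
$L$ & $({\bf1},{\bf2})_{-1/2}$ & $VA_2$ & $(3,0)$\\
$H_u$ & $({\bf1},{\bf2})_{1/2}$ & $VR_1$ & $(1,0)$\\
$H_d$ & $({\bf1},{\bf2})_{-1/2}$ & $VR_2$ & $(1,0)$\\
\hline
$u^c$ & $(\ov{\bf3},{\bf1})_{-2/3}$ & $A_1^*R_1^*$, \ $A_1^*R_2$ & $(2,0)$, \ $(1,0)$\\
$d^c$ & $(\ov{\bf3},{\bf1})_{1/3}$ & $A_1^*R_2^*$, \ $A_1^*R_1$ & $(1,0)$, \ $(2,0)$\\
$e^c$ & $({\bf1},{\bf1})_{1}$ & $A_2^*R_2^*$, \ $A_2^*R_1$ & $(2,0)$, \ $(1,0)$\\
$\nu^c$ & $({\bf1},{\bf1})_{0}$ & $A_2^*R_1^*$, \ $A_2^*R_2$ & $(1,0)$, \ $(2,0)$\\
$\phi$ & $({\bf1},{\bf1})_{0}$ & $R_1^*R_2^*$ & $(3,1)$\\
\hline
-- & $(\ov{\bf3},{\bf1})_{1/3}$, \ $({\bf3},{\bf1})_{-1/3}$ & $A_1^2$, \ $A_1A_2$ & $(0,0)$\\
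-- & $({\bf3},{\bf1})_{2/3}$, \ $({\bf1},{\bf1})_{1}$ & $A_1A_2^*$, \ $R_1R_2^*$ & $(0,0)$\\
-- & all states in the ${\bf16}$ of $SO(16)$ & $A_1,\,A_2,\,R_1,\,R_2,\,V$ & $(0,0)$\\
\hline
\end{tabular}
\caption{\small Massless matter from the bundle (\ref{W}), apart from the neutral moduli $H^1({\rm Sym}^2V)$.}\label{tab}
\end{center}
\end{table}

\paragraph{The manifold.}
Let $P=dP_3$ and $P'=dP_4$, with the usual bases $l,E_1,E_2,E_3$ and $l',E_1',\dots,E_4'$ of their Picard groups. Thus $l^2=1$, $l\cdot E_m=0$ and $E_m\cdot E_n=-\delta_{mn}$, and likewise on $P'$. The anticanonical classes $k=3l-\sum E_m$ and $k'=3l'-\sum E'_m$ are very ample, with $k^2=6$ and $k'^2=5$. The \emph{degree} of a class on $P$ or $P'$ is its intersection with $k$ or $k'$.

A general anticanonical divisor $\M\subset P\times P'$ is a smooth Calabi-Yau threefold. By the Lefschetz theorem it is simply connected, $H_2(\M,{\mathbb Z})$ is torsion free, and ${\rm Pic}\,\M={\rm Pic}\,P\oplus{\rm Pic}\,P'$. Its Euler number is $-2k^2k'^2=-60$, so $(h^{1,1},h^{2,1})=(9,39)$. We write $(D\,|\,D')$ for a divisor class or line bundle on $\M$. We write $[\gamma\,|\,\gamma']$ for the curve class whose intersection with $(D\,|\,D')$ is $\gamma\cdot D+\gamma'\cdot D'$. Multiplying out on $P\times P'$ and using adjunction gives
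\begin{align}
(D|D')\cdot(F|F')&=\big[\,(D'\!\cdot\! F')\,k+(k'\!\cdot\! D')\,F+(k'\!\cdot\! F')\,D\ \big|\ (D\!\cdot\! F)\,k'+(k\!\cdot\! D)\,F'+(k\!\cdot\! F)\,D'\,\big],\label{prod}\\
c_2(T\M)&=[\,12k\,|\,12k'\,].\label{c2}
\end{align}

\paragraph{Line bundle cohomology.}
On either surface, Riemann-Roch reads $\chi(D)=1+\frac12(D^2+d)$, where $d$ is the degree. If $d\ge-2$, then $h^2(D)=0$ by Serre duality. A non-zero class with $d\le0$ has no sections. Neither does a class with $d=1$ and $D^2\ne-1$, because an effective divisor of degree one is a line. In these cases $h^1=-\chi$ is the only cohomology:
\begin{equation}\label{surf}
\begin{array}{c|c|c|c}
(d,D^2)&(0,-2),\ (-1,-1),\ (1,-3)&(-1,-3),\ (1,-5),\ (-2,-2)&(-1,-5),\ (-2,-4)\\ \hline
h^1&0&1&2
\end{array}
\end{equation}
A line, or a sum of two disjoint lines, has $(h^0,h^1)=(1,0)$. Twice a line has $(h^0,h^1)=(1,1)$.

Two rules carry this information over to ${\cal L}=(D\,|\,D')$ on $\M$.
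\begin{enumerate}
\item[(A)] If ${\cal L}^*$ is acyclic on $P\times P'$, then $H^*(\M,{\cal L})=H^*(P,D)\otimes H^*(P',D')$.
\item[(B)] Let $D\neq0$ have degree zero, and put $p=h^1(P,D)=-1-\frac12D^2$. If $p=0$, then ${\cal L}$ is acyclic on $\M$. If $D'\ne0$ has degree $e\geq0$, then $h^1(\M,{\cal L})=p\,e$ and all other groups vanish. The same holds with the two surfaces exchanged.
\end{enumerate}
Rule (A) follows from Serre duality on $P\times P'$ and the Koszul sequence
\begin{equation}\label{kos}
0\to{\cal L}\otimes K_{P\times P'}\to{\cal L}\to{\cal L}|_\M\to0 .
\end{equation}
It holds for every anticanonical divisor, smooth or not.

To prove (B), we choose smooth elliptic curves $T\in|k|$ and $T'\in|k'|$ for which
\begin{equation}\label{inj}
{\rm Pic}\,P\to{\rm Pic}\,T\qquad\text{and}\qquad{\rm Pic}\,P'\to{\rm Pic}\,T'\qquad\text{are injective.}
\end{equation}
They exist because $dP_3$ and $dP_4$ have no moduli, and so can be obtained by blowing up very general points of a smooth plane cubic. On the reducible anticanonical divisor $\M_0=(T\times P')\cup(P\times T')$ there is an exact sequence
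\begin{equation}\label{deg}
0\to(D-k\,|\,D')|_{P\times T'}\to{\cal L}|_{\M_0}\to{\cal L}|_{T\times P'}\to0 .
\end{equation}
In the situation of (B), $D|_T$ is non-trivial of degree zero, so the last term is acyclic. By Serre duality the only cohomology of $D-k$ is $h^1=p$. Hence
\begin{equation}\label{M0}
H^n(\M_0,{\cal L})=H^1(P,D-k)\otimes H^{n-1}(T',D'),
\end{equation}
which has the stated dimensions by (\ref{inj}). At most one of these groups is non-zero. By semicontinuity and the constancy of $\chi$, a general $\M$ has the same dimensions. We use (B) for finitely many bundles, so one general $\M$ serves for all of them.

\paragraph{The line bundles.}
For $i,j\in\{1,2\}$ we define
\begin{equation}\label{lb}
A_i=(E_1-E_2\,|\,E_i'-E_3'),\qquad R_j=(E_1\,|\,-E_j').
\end{equation}
Rule (A) shows that $R_j$ is acyclic. Rule (B) shows that $A_i$ is acyclic, and so are
\[
A_1A_i=(2E_1-2E_2\,|\,E_1'+E_i'-2E_3')\qquad\text{and}\qquad A_1A_2^*=R_1^*R_2=(0\,|\,E_1'-E_2').
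\]
The right-handed quarks and leptons come from
\[
A_i^*R_j=(E_2\,|\,E_3'-E_i'-E_j'),\qquad A_i^*R_j^*=(E_2-2E_1\,|\,E_3'+E_j'-E_i').
\]
Rule (A) applies to $A_i^*R_j$ because $-E_2$ is acyclic. By (\ref{surf}) the only cohomology is $h^1=2$ for $i=j$ and $h^1=1$ for $i\ne j$. It applies to $A_i^*R_i^*$ because $-E_3'$ is acyclic, and gives only $h^1=2$. For $i\neq j$ the class $E_3'+E_j'-E_i'$ is acyclic, so (A) applies to $A_iR_j$ and gives only $h^2=1\cdot1$. By Serre duality $A_i^*R_j^*$ then has only $h^1=1$.

The remaining case is ${\cal L}=R_1^*R_2^*=(-2E_1\,|\,E_1'+E_2')$. On $P\times P'$ it has only $h^1=2$, while ${\cal L}\otimes K_{P\times P'}$ has only $h^2=h^3=1$. Sequence (\ref{kos}) gives $(h^1,h^2)=(3,1)$ on $\M$.

\paragraph{The rank two bundle.}
We build $V$ from the line bundle
\begin{equation}
N=(E_1-E_3\,|\,z),\qquad z=l'-E_3'-E_4',
\end{equation}
and three rational curves. Note that $z$ is a line on $P'$ which meets $E_3'$ and $E_4'$ and is disjoint from $E_1'$ and $E_2'$.

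On $P\times E_3'$ the equation of $\M$ is linear in the homogeneous coordinates of $E_3'$, and its two coefficients are sections of $k$. Let $x\in P$ be one of their six common zeros, and put $Z_0=\{x\}\times E_3'\subset\M$. Next let $C_1,C_2$ be two general members of the conic pencil $|l-E_3|$, and put $Z_r=\M\cap(C_r\times E_4')$ for $r=1,2$. These are smooth curves of bidegree $(2,1)$ in $\IP^1\times\IP^1$, hence rational. The three curves are disjoint, since $C_1\cap C_2=E_3'\cap E_4'=\emptyset$. Their classes, and the degrees of our line bundles on them, are
\begin{equation}\label{Zdeg}
\begin{array}{c|c|ccc}
&\text{class}&N&A_i&R_j\\ \hline
Z_0&[\,0\,|\,E_3'\,]&1&1&0\\
Z_1,\ Z_2&[\,l-E_3\,|\,2E_4'\,]&1&0&0
\end{array}
\end{equation}
Let $Z=Z_0\cup Z_1\cup Z_2$.

We use the Hartshorne-Serre theorem in the following form \cite[Theorem 1.1]{Arr}. Let $Z$ be a codimension two local complete intersection in a smooth variety. Let ${\cal L}$ be a line bundle with $H^2({\cal L}^*)=0$ which restricts on $Z$ to the determinant of the normal bundle. Then there is a rank two vector bundle which is an extension of $\cI_Z\otimes{\cal L}$ by $\cO$.

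We take ${\cal L}=N^{-2}$. On each component of $Z$, both ${\cal L}$ and the determinant of the normal bundle are $\cO(-2)$. By (B), the only cohomology of $N^2=(2E_1-2E_3\,|\,2z)$ is $h^1=6$. The theorem applies, and twisting by $N$ gives a vector bundle $V$ with trivial determinant,
\begin{equation}\label{V}
0\to N\to V\to\cI_Z\otimes N^*\to0 .
\end{equation}

Its cohomology follows from (\ref{V}) and from $0\to\cI_Z\to\cO\to\cO_Z\to0$. The line bundles that enter are
\begin{equation}\label{Ntw}
\begin{array}{lll}
N,\ N^*&\text{acyclic}&\text{by (B)},\\
NA_i=(2E_1-E_2-E_3\,|\,z+E_i'-E_3')\qquad&\text{only }h^1=2\quad&\text{by (B)},\\
N^*A_i=(E_3-E_2\,|\,E_i'-E_3'-z)&\text{acyclic}&\text{by (B)},\\
NR_j=(2E_1-E_3\,|\,z-E_j')&\text{acyclic}&\text{by (B)},\\
N^*R_j=(E_3\,|\,-z-E_j')&\text{only }h^1=1&\text{by (A)}.
\end{array}
\end{equation}
By (\ref{Zdeg}), $N^*$ and $N^*R_j$ restrict to the acyclic bundle $\cO(-1)$ on every component of $Z$. Therefore $V$ is acyclic, and
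\begin{equation}\label{higgs}
H^*(VR_j)\cong H^*(N^*R_j)
\end{equation}
has only $h^1=1$. The bundle $N^*A_i$ restricts to $\cO$ on $Z_0$ and to $\cO(-1)$ on $Z_1$ and $Z_2$. Hence $\cI_Z\otimes N^*A_i$ has only $h^1=1$, and $VA_i$ has only $h^1=2+1=3$. This completes Table~\ref{tab}.

\section{Tadpoles, five-branes and the massless hypercharge}\label{sec:tad}

Write $a_i,r_j,n$ for the first Chern classes of $A_i,R_j,N$. The classes $a_i,r_j$ span a lattice of rank three, with the single relation
\begin{equation}\label{rel}
a_1+r_1=a_2+r_2 .
\end{equation}
It follows that $c_1(W)=2(a_1+a_2+r_2)$ is even, which is the global anomaly condition of \cite{W}.

The Bianchi identity requires five-branes in the class $c_2(T\M)+\ch_2(W)$. From (\ref{prod}) we find
\[
a_i^2=[\,-2k\,|\,-2k'\,],\qquad r_j^2=[\,-k-2E_1\,|\,-k'-2E_j'\,],\qquad n^2=[\,-k+2E_1-2E_3\,|\,-2k'\,],
\]
and (\ref{V}) gives
\[
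c_2(V)=[Z]-n^2=[\,k+2l-2E_1\,|\,2k'+E_3'+4E_4'\,].
\]
As a check on the previous section, the index theorem gives $-\chi(VA_i)=a_i\cdot c_2(V)=3$ and $-\chi(VR_j)=r_j\cdot c_2(V)=1$. The five-brane class is
\begin{equation}\label{tad}
c_2(T\M)+\tfrac12\,(3a_1^2+a_2^2+r_1^2+r_2^2)-c_2(V)=[\,6k-2l\,|\,6k'-3l'-3E_4'\,].
\end{equation}

It is not enough for our purpose that this class be effective, because an $SO(32)$ five-brane in general supports charged matter. We represent it by the two complete intersections
\begin{equation}\label{Gam}
\begin{aligned}
\Gamma_1&=(0\,|\,k'-l')\cdot(2k-2l\,|\,l')=[\,6k-4l\,|\,6k'-6l'\,],\\
\Gamma_2&=(l\,|\,0)\cdot(0\,|\,l'-E_4')=[\,2l\,|\,3l'-3E_4'\,],
\end{aligned}
\end{equation}
whose classes add up to (\ref{tad}). The classes $l$, $k-l$ and $l'$ define morphisms to $\IP^2$, and $k'-l'$ and $l'-E_4'$ are conic pencils. All four linear systems in (\ref{Gam}) are therefore base point free. For general members, $\Gamma_1$ and $\Gamma_2$ are smooth and are disjoint from each other and from $Z$.

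The curve $\Gamma_2$ has bidegree $(3,2)$ in $\IP^1\times\IP^1$, so it is connected of genus $2$. The curve $\Gamma_1$ lies on a smooth anticanonical surface in $P\times\IP^1$, which is a K3 surface. There it moves in a base point free system, with self-intersection
\[
(6k-4l)\cdot(2k-2l)+(6k'-6l')\cdot l'=20+12=32 .
\]
It is therefore connected, of genus $17$.

The essential property of these curves is that
\begin{equation}\label{zero}
a_i\cdot\Gamma_s=r_j\cdot\Gamma_s=n\cdot\Gamma_s=0,\qquad s=1,2 .
\end{equation}
Indeed, $E_1,E_2,E_3,E_1',E_2',E_3'$ all have degree $6$ on $\Gamma_1$ and degree $0$ on $\Gamma_2$, and $z$ has degree $0$ on both.

We wrap one five-brane on each curve. It carries an $Sp(2)=SU(2)$ gauge field and a half-hypermultiplet in the $({\bf32},{\bf2})$, whose fermions are singlets under rotations of the normal bundle \cite{Wit}. A supersymmetric configuration includes the choice of a flat $SU(2)$ bundle $F_s$ on $\Gamma_s$. The chiral multiplets from the half-hypermultiplet are its Dirac zero modes,
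\begin{equation}\label{59}
H^0\big(\Gamma_s,\ (W\oplus W^*)|_{\Gamma_s}\otimes F_s\otimes K_{\Gamma_s}^{1/2}\big).
\end{equation}
The corresponding net numbers are the five-brane indices of \cite{BHW3,W}, which vanish by (\ref{zero}). We claim that (\ref{59}) itself vanishes for general $F_s$.

Since $\Gamma_s$ misses $Z$, the restriction of $V$ to $\Gamma_s$ is an extension of $N^*$ by $N$. By (\ref{zero}), $(W\oplus W^*)|_{\Gamma_s}$ is then filtered by line bundles $\lambda$ of degree zero. Take first $F_s=\xi\oplus\xi^*$ with $\xi\in{\rm Pic}^0\,\Gamma_s$. Each bundle $\lambda\otimes\xi^{\pm1}\otimes K^{1/2}$ has degree $g-1$, so it is acyclic unless $\xi$ lies on a translate of the theta divisor. A general $\xi$ avoids these finitely many divisors, and then (\ref{59}) vanishes.

Vanishing is an open condition on $F_s$. On a curve of genus $g\geq2$, every bundle deforms to a stable one with the same determinant. So (\ref{59}) also vanishes for a general stable $F_s$ with trivial determinant. Such a bundle carries an irreducible flat $SU(2)$ connection \cite{NS}, which breaks the five-brane gauge group to its centre. As the two curves are disjoint, there are no massless states between them. The only massless fields on the five-branes are thus the neutral moduli of $\Gamma_s$ and $F_s$.

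It remains to determine the massless abelian gauge bosons. Suppose a line bundle ${\cal L}$ occurs $m$ times in $W$. Its $U(1)$ has Green-Schwarz mass couplings to the K\"ahler axions proportional to $m\,c_1({\cal L})$, and one to the universal axion proportional to $m\,\kappa({\cal L})$ \cite{BHW2,BHW3}, where
\[
\kappa(U)=\int_\M\Big(\ch_3(U)+\tfrac1{24}\,c_1(U)\,c_2(T\M)\Big).
\]
By (\ref{c2}) and (\ref{lb}) we have $a_i\cdot c_2(T\M)=r_j\cdot c_2(T\M)=0$. Since $\chi(A_i)=\chi(R_j)=0$, the index theorem then gives $a_i^3=r_j^3=0$. The odd Chern characters of the self-dual bundle $V$ vanish as well. Thus
\begin{equation}\label{kappa}
\kappa(A_i)=\kappa(R_j)=\kappa(V)=0 .
\end{equation}
A combination $x_1Q_{A_1}+x_2Q_{A_2}+y_1Q_{R_1}+y_2Q_{R_2}$ is therefore massless if and only if
\[
3x_1a_1+x_2a_2+y_1r_1+y_2r_2=0 .
\]
By (\ref{rel}), the solutions are exactly the multiples of the hypercharge (\ref{Y}). The other three abelian factors are massive.

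\section{Stability and the one-loop supersymmetry condition}\label{sec:stab}

Supersymmetry requires each summand $U$ of $W$ to be stable and to satisfy the loop-corrected Donaldson-Uhlenbeck-Yau condition \cite{BHW2,W}
\begin{equation}\label{DUY}
\int_\M J\wedge J\wedge c_1(U)-2\,g_s^2\,\ell_s^4\,\kappa(U)=0 .
\end{equation}
The loop term vanishes by (\ref{kappa}). We take $J=t\,\ell_s^2\,J_0$ with $t>0$ and
\begin{equation}
J_0=\Big(k+2(l-E_3)\ \Big|\ k'+\tfrac{19}{8}(l'-E_4')\Big).
\end{equation}
This is the sum of the ample class $H=(k\,|\,k')$ and a nef class, so it lies in the interior of the K\"ahler cone. Its two components have squares $14$ and $29/2$, and degrees $10$ and $39/4$. Formula (\ref{prod}) gives
\[
J_0^2=\big[\,34k+39(l-E_3)\ \big|\ 34k'+\tfrac{95}{2}(l'-E_4')\,\big].
\]
Let $\mu$ denote intersection with $J_0^2$. It takes the value $34$ on each of $E_1,E_2,E_1',E_2',E_3',z$, and the value $73$ on $E_3$. Hence
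\begin{equation}
\mu(A_i)=\mu(R_j)=0,\qquad\mu(N)=-5 ,
\end{equation}
and (\ref{DUY}) holds for all $t$ and $g_s$.

To prove that $V$ is stable we first bound $\mu$ on a non-zero effective divisor $\Delta=(D\,|\,D')$ of $\M$. The curve classes $(0\,|\,k')^2=[\,5k\,|\,0\,]$ and $(k\,|\,0)^2=[\,0\,|\,6k'\,]$ are squares of nef classes, so $k\cdot D\ge0$ and $k'\cdot D'\geq0$. These two integers cannot both vanish, because $H^2=[\,15k\,|\,18k'\,]$ is positive on $\Delta$. Since $J_0-H$ is nef,
\begin{equation}\label{bound}
\mu(\Delta)\ \ge\ H^2\cdot\Delta\ \ge\ 15 .
\end{equation}
Now let ${\cal L}\to V$ be a non-zero map from a line bundle. If it factors through $N$, then $\mu({\cal L})\le-5$. Otherwise (\ref{V}) gives a non-zero section of ${\cal L}^*N^*$ which vanishes on $Z$. Its divisor $\Delta$ is effective and non-zero, so
\[
\mu({\cal L})=\mu(N^*)-\mu(\Delta)\le5-15<0 .
\]
Thus $V$ is $\mu$-stable, and $W$ is polystable of slope zero. It therefore carries a Hermitian Yang-Mills connection \cite{UY}. In the perturbative regime, $\mu$-stability implies the $\pi$-stability required at one loop \cite{EL,W}. Stability also gives $H^0({\rm Sym}^2V)=0$. No bundle in Table~\ref{tab} has $h^0$ or $h^3$, so the gauge group is not enhanced.

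Finally, the loop-corrected gauge kinetic functions must have positive real part \cite{BHW2,W}. For a summand $U$ of rank $\rho$ this reads
\[
\frac{\rho}{6}\,t^3J_0^3-g_s^2\,t\,J_0\cdot\Big(\ch_2(U)+\frac{\rho}{24}\,c_2(T\M)\Big)>0 ,
\]
which holds once $t/g_s$ is large. No condition bounds $t$ from above or $g_s$ from below. This proves statements (i)--(iii).

\section{Gauge and Yukawa couplings of the model}\label{sec:yuk}

All three Standard Model factors lie in the perturbative $SO(32)$, so their tree-level couplings are fixed by traces in the ${\bf32}$. For a generator $T_3$ of colour or weak isospin, with non-zero eigenvalues $\pm\frac12$, we have ${\rm tr}_{\bf32}T_3^2=1$. From (\ref{Y}),
\[
{\rm tr}_{\bf32}\,Q_Y^2=2\,\big(\tfrac3{36}+\tfrac34\big)=\tfrac53 .
\]
Hence $g_3^2=g_2^2=\frac53g_Y^2$ and $\sin^2\theta_W=3/8$, up to threshold corrections.\footnote{The ratio $5/6$ quoted in \cite{OT} for this embedding refers to non-abelian generators normalised to trace $2$ in the ${\bf32}$.} The model thus has the combination of direct flux breaking, MSSM spectrum and unification which \cite{ACLL} excludes inside $E_8$.

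The three massive abelian factors remain as selection rules in perturbation theory. By Table~\ref{tab}, $Q_{A_1}/3$ is baryon number and $Q_{A_2}$ is lepton number. The only singlets with lepton number are the three $\nu^c$. The charge $Q_{R_1}+Q_{R_2}$ is of Peccei-Quinn type and forbids a bare $\mu$-term. The Yukawa couplings of the Higgs doublets to quarks and leptons that these symmetries allow are the cup products \cite{SW}
\begin{equation}\label{yuk}
y_{ij}:\quad H^1(VA_i)\times H^1(VR_j)\times H^1(A_i^*R_j^*)\to H^3(\cO)={\mathbb C},
\end{equation}
where the two factors of $V$ are contracted with $\bigwedge^2V=\cO$. Here $y_{11}$, $y_{12}$, $y_{22}$ and $y_{21}$ are the up, down, charged lepton and neutrino couplings. We now show that each has the largest possible rank, $h^1(A_i^*R_j^*)=1+\delta_{ij}$.

Restrict the first argument to $H^1(NA_i)\subset H^1(VA_i)$. The contraction then depends only on the image of the Higgs field in $H^1(N^*R_j)$, which by (\ref{higgs}) is a generator $\eta$. By Serre duality it suffices to prove that
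\begin{equation}\label{cup}
\eta\,\cup:\ H^1(NA_i)\to H^2(A_iR_j)
\end{equation}
is surjective. The arguments of section~\ref{sec:spec} give the same cohomology for $NA_i$, $N^*R_j$ and $A_iR_j$ on $\M_0$ as on a general $\M$. These groups therefore form vector bundles over a neighbourhood of $\M_0$ in the anticanonical system. Surjectivity is an open condition, so we may check it on $\M_0$.

Put $D=2E_1-E_2-E_3$, $D'=z+E_i'-E_3'$ and $G=E_i'-E_j'-E_3'$, so that $NA_i=(D\,|\,D')$ and $A_iR_j=(D+E_3\,|\,G)$. By (\ref{M0}) the source of (\ref{cup}) is $H^1(P,D-k)\otimes H^0(T',D')$. We have $H^2(T\times P',A_iR_j)=0$, because $D+E_3$ has degree one and $h^2(P',G)=0$. By (\ref{deg}) the target of (\ref{cup}) is then a quotient of $H^1(P,D+E_3-k)\otimes H^1(T',G)$. By (A) we can write $\eta=\sigma\otimes\eta'$, where $\sigma$ is the section defining $E_3$ and $\eta'$ generates $H^1(P',-z-E_j')$. So it is enough to show that both of the maps
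\[
\sigma:\ H^1(P,D-k)\to H^1(P,D+E_3-k),\qquad\eta':\ H^0(T',D')\to H^1(T',G)
\]
are surjective. The first is an isomorphism, since $D+E_3-k$ restricts to $\cO(-1)$ on $E_3$.

The second is a map between one-dimensional spaces. Let $\tau$ generate $H^0(T',D')$, and let $q\in T'$ be its zero. The restriction $\eta'|_{T'}$ is non-zero, because $H^1(P',-z-E_j'-k')=H^1(P',z+E_j')^*=0$. We regard it as a linear form on $H^0(T',z+E_j')$. It annihilates the section that defines the divisor $z+E_j'$, since their product is restricted from $H^1(P',\cO)=0$. If $\tau\,\eta'$ were zero, this linear form would be a multiple of evaluation at $q$. The point $q$ would then be $z\cap T'$ or $E_j'\cap T'$. In that case $D'$ would agree on $T'$ with $z$ or with $E_j'$, contradicting (\ref{inj}). Hence (\ref{cup}) is surjective, and
\begin{equation}
{\rm rk}\,y_u=2,\qquad{\rm rk}\,y_d=1,\qquad{\rm rk}\,y_e=2,\qquad{\rm rk}\,y_\nu=1 .
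\end{equation}
This proves (iv).

Two up-type quarks, one down-type quark and two charged leptons thus have renormalisable couplings to the Higgs fields. The missing Yukawa couplings and the $\mu$-term all carry the charges of $R_1R_2$, so each becomes invariant after one insertion of a singlet $\phi$. We have not analysed vacua with $\langle\phi\rangle\ne0$, and whether they give realistic masses for the light fermions remains open.

\end{document}
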